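# Canonical genus and the Whitehead doubles of arbitrary knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Whitehead double $W(K)$ of every non-trivial knot $K$ has canonical genus at least $2g(K)+1$, where $g$ is the Seifert genus. The bound is attained by infinitely many knots, both alternating and non-alternating. It follows from a general inequality for crossing changes. The proof rests on a superadditivity theorem, over sublinks, for the $q$-degree of HOMFLY homology.

## §0. Introduction

Applied to a knot diagram $D$ with $c(D)$ crossings and $s(D)$ Seifert circles, Seifert's algorithm produces a surface of genus $(c(D)-s(D)+1)/2$. The least value of this number over the diagrams of a knot $K$ is the *canonical genus* $g_c(K)$. There are two standard lower bounds for it. One is the Seifert genus $g(K)$. The other is Morton's inequality $\deg_zP_K\le 2g_c(K)$ for the HOMFLY polynomial [Mo]. Neither bound implies the other [St].

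A Whitehead double $W(K)$ has genus at most one, so the first bound retains nothing of the companion $K$. Tripp [Tr] conjectured that the canonical genus retains a great deal, namely that the elementary inequality $g_c(W(K))\le c(K)$ is an equality, where $c(K)$ is the crossing number. He proved this for the $(2,n)$ torus knots. Nakamura [Na] treated 2-bridge knots, Brittenham and Jensen [BJ] a class containing the alternating pretzel knots, and Gruber [Gr] the algebraic alternating knots. Jang and Lee [JL] found composite counterexamples and restated the conjecture for prime knots. Carmi [Ca] has now proved it for all prime alternating knots.

Each of these results uses a special diagram of $K$ to compute $\deg_zP_{W(K)}$. For an arbitrary companion there are lower bounds from branched covers [Li], from the bridge number [Rg], and from the Kauffman polynomial modulo 2 [Gr]. We prove a sharp bound in terms of the genus, with no hypothesis on $K$.

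**Theorem 1.** *Let $K$ be a non-trivial knot, and let $W(K)$ be a Whitehead double of $K$, with any twisting and either clasp. Then*
$$\max\{2g(K),\ \deg_zP_K\}+1\ \le\ g_c(W(K))\ \le\ c(K).$$

The new part is the left-hand inequality. It gives $g_c(W(K))\ge 2g_c(K)+1$ whenever either standard bound computes $g_c(K)$. For the $(2,n)$ torus knots the two ends agree, and we recover Tripp's theorem.

We work with the triply graded homology of Khovanov and Rozansky. For an oriented link $L$, let $N(L)$ be the largest $q$-degree in its totally reduced homology, defined in §1. We will see there that every knot satisfies
$$\max\{2g(K),\ \deg_zP_K\}\le N(K)\le 2g_c(K). \tag{1}$$
Our main tool applies to any crossing change, in any diagram.

**Theorem 2.** *Let $J$ and $J'$ be knots related by a crossing change, and let $K_1,K_2$ be the components of the oriented smoothing of that crossing. If $N(J')<N(K_1)+N(K_2)$, then*
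$$N(J)\ge N(K_1)+N(K_2)+2.$$
*In particular, if $g_c(J')<g(K_1)+g(K_2)$, then $g_c(J)>g(K_1)+g(K_2)$.*

To deduce Theorem 1, use a crossing of the clasp of $J=W(K)$. Then $J'$ is the unknot, and $K_1,K_2$ are $K$ and its reverse. Since $N(J')=0<2N(K)$, we obtain
$$N(W(K))\ge 2N(K)+2, \tag{2}$$
and (1) finishes the proof.

Theorem 2 in turn depends on the following property of $N$.

**Theorem 3.** *If a link $L$ is the union of disjoint non-empty sublinks $L'$ and $L''$, then $N(L)\ge N(L')+N(L'')$.*

We use two known constructions. The link-splitting deformation of Batson and Seed [BS], carried over to HOMFLY homology by Gorsky and Hogancamp [GH], relates $L$ to the split union of $L'$ and $L''$. It loses the $q$-grading, which is the grading we need. The Lefschetz operator of Gorsky, Hogancamp and Mellit [GHM] encodes $N$ as an order of nilpotence, and this survives the deformation. The additional $2$ in Theorem 2, which makes Theorem 1 sharp, comes from a second operator. That operator is non-zero for a split link but vanishes in the presence of a singular crossing.

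The last theorem gives exact values for a family of companions which includes non-alternating ones.

**Theorem 4.** *Let $K$ be a non-trivial knot which is the closure of a 3-braid $\sigma_1\sigma_2^{k_1}\cdots\sigma_1\sigma_2^{k_m}$, with all $k_j\ge1$ and some $k_j\ge2$. Then every Whitehead double of $K$ has canonical genus $2g(K)+1$. In particular, for the torus knots $T_{3,r}$ with $r\ge4$,*
$$g_c(W(T_{3,r}))=2r-1=c(T_{3,r})-1.$$

Thus the doubles of $8_{19}$ have canonical genus 7, which settles a case left open in [BJ, §3].

## §1. Notations and preliminaries

Links are oriented, $|L|$ is the number of components of $L$, and coefficients are in $\mathbb Q$. Whitehead doubles are drawn as in [BJ, §1], where the inequality $g_c(W(K))\le c(K)$ is also proved.

The word *degree* will mean $q$-degree, and $M\{k\}$ denotes $M$ with degrees raised by $k$. The words *even* and *odd*, applied to operators, refer to homological degree. So do the signs in tensor products and in the graded commutator $[\ ,\ ]$.

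### The homology

We follow Khovanov [Kh]. Let $R=\mathbb Q[x_1,\dots,x_n]$, with $\deg x_k=2$. On an $R$-bimodule, write $x_k$ for the left action and $x_k'$ for the right action. Let $B_i=R\otimes_{R^i}R$, where $R^i$ is the subring of polynomials symmetric in $x_i,x_{i+1}$. There are bimodule maps
$$m:B_i\to R,\quad 1\otimes1\mapsto1,\qquad\qquad \Delta:R\to B_i,\quad 1\mapsto x_i\otimes1-1\otimes x_{i+1}.$$
Define complexes
$$T_i=\big[B_i\{-1\}\xrightarrow{m}R\{-1\}\big],\qquad T_i^{-1}=\big[R\{1\}\xrightarrow{\Delta}B_i\{-1\}\big],\qquad Z_i=\big[R\{1\}\xrightarrow{x_i-x_{i+1}}R\{-1\}\big].$$
The first lies in homological degrees $0,1$, and the other two in homological degrees $-1,0$. Each has a backward map $h$ of degree 2, equal to $\Delta$, $m$ and the identity respectively. In all three cases
$$h^2=0,\qquad [d,h]=x_i-x'_{i+1}=-(x_{i+1}-x_i').$$

For a braid word $\beta$, let $T_\beta$ be the corresponding tensor product of the $T_i^{\pm1}$. By Rouquier [Ro], its homotopy type depends only on the braid, and it is invertible under tensor product up to homotopy.

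The Hochschild homology $HH(M)$ of a bimodule is the homology of
$$M\otimes\Lambda[e_1,\dots,e_n]\{n\},\qquad\text{with differential}\quad \sum_k(x_k-x_k')\,\partial/\partial e_k.$$
We give each $e_k$ degree 0. The Hochschild grading will play no part in signs. Applying $HH$ to every term of $T_\beta$ gives a complex $C(\beta)$ whose differential preserves degree.

Each edge of the closed braid diagram determines an operator on $C(\beta)$, its *edge variable*, by multiplication by the appropriate $x_k$ between two tensor factors. This is well defined, because $x_k=x_k'$ on $T_i^{\pm1}$ for $k\ne i,i+1$, and because the two actions agree on $HH$. The maps $h$ of the various crossings anticommute with each other and commute with the edge variables.

The link passes through each crossing twice. Assign the operator $h$ to the passage from position $i$ to position $i+1$, and $-h$ to the other passage. Suppose that a path $\gamma$ along the link has successive edge variables $t_0,\dots,t_r$ and passages $\xi_1,\dots,\xi_r$. Then $[d,\xi_k]=t_{k-1}-t_k$. Put
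$$S_\gamma=\sum_k\xi_k,\qquad A_\gamma=\sum_{j<k}\xi_j\xi_k.$$
We have $[d,S_\gamma]=t_0-t_r$, and $A_{\gamma\delta}=A_\gamma+A_\delta+S_\gamma S_\delta$ for a concatenation.

Let the closure $L$ of $\beta$ have $\mu$ components. Choose a base edge on each, with variables $p_1,\dots,p_\mu$, and put
$$\widehat C(\beta)=C(\beta)\otimes\Lambda[\eta_1,\dots,\eta_\mu]\{-\mu\},\qquad\text{with differential}\quad d+\sum_c p_c\,\partial/\partial\eta_c.$$
Here $\eta_c$ has degree 2 and homological degree $-1$. We write $d$ for the total differential too, so that $[d,\eta_c]=p_c$. The homology is $\widehat H(\beta)=\bigoplus_j\widehat H^j(\beta)$, where $j$ is the degree. Only even $j$ occur, since the length of $\beta$ is congruent to $n-\mu$ modulo 2.

**Lemma 5.** *Consider a Koszul complex $C(\beta)\otimes\Lambda[\eta_1,\dots,\eta_l]$ on linear forms in the edge variables. Let $\eta_j'=\sum_k a_{jk}\eta_k+\zeta_j$, where $(a_{jk})\in GL_l(\mathbb Q)$ and each $\zeta_j$ is a linear combination of passages. Then the complex is isomorphic to the Koszul complex on the forms $[d,\eta_j']$, with the operators $\eta_j'$ as its exterior generators. The isomorphism respects passages and edge variables.*

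*Proof.* Send a formal monomial in the $\eta_j'$, tensored with an element of $C(\beta)$, to the result of applying those operators to that element. This is a chain map by the Leibniz rule. It is bijective on the graded pieces of the filtration by exterior degree. ∎

In particular, replacing $\eta_c$ by $\eta_c-\xi_1$ moves a base edge across a passage.

The invariance theorem of [KR], [Kh] now shows that the graded vector space $\widehat H(\beta)$ depends only on $L$. Indeed, the equivalences for braid relations, conjugation and stabilization are linear over the edge variables away from the move, and we may put the base edges there. With our shifts they preserve degree. This is the totally reduced homology; compare [Ra, §7]. Define
$$N(L)=\max\{\,|j|:\widehat H^j(L)\ne0\,\}.$$
Proposition 8 will show that this is finite and that the absolute value can be omitted.

For an unlink, $\widehat H$ lies in degree 0. Reversing the orientation of $L$ exchanges the left and right actions, and so does not change $N$. We also use two known facts.

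* The graded Euler characteristic of $\widehat H(L)$, with the Hochschild grading retained, is $\pm v^k(1-v^2)z^{|L|-1}P_L(v,z)$, where $z=q-q^{-1}$ [KR], [Kh].
* For a knot, $\widehat H$ is two copies of the reduced HOMFLY homology. There is a spectral sequence from the latter to $\mathfrak{gl}_0$ homology [RW], and one from $\mathfrak{gl}_0$ homology to $\widehat{HFK}$ [BPRW]. Both preserve the $q$-degree, which becomes twice the Alexander grading. The group $\widehat{HFK}(K)$ is non-zero in Alexander grading $g(K)$ [OS].

Together these give the left half of (1).

### The Lefschetz operator

The operator below, its Lefschetz property, and the idea of proving that property by skein induction are due to Gorsky, Hogancamp and Mellit [GHM]. The skein sequence has the form found by Rasmussen [Ra]. We need explicit formulas on $\widehat C(\beta)$, so we include proofs. We will not need the operator to be a link invariant.

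Let $\gamma_c$ be the loop which runs once around the $c$-th component from its base edge. Define an even operator of degree 4 by
$$F=\sum_c\big(A_{\gamma_c}+2S_{\gamma_c}\eta_c\big).$$
At a crossing between positions $i$ and $i+1$, put $\omega=(x_i+x_{i+1}')-(x_{i+1}+x_i')$, using the variables of that tensor factor. This operator vanishes on the bimodule $R$. Since $R$ is the source or the target of $h$, we have $\omega h=0$.

**Lemma 6.** *The operator $F$ is a chain map, and is unchanged when a base edge is moved. At any crossing we can write $F=F'+h\lambda$, where $F'$ and $\lambda$ involve only the other crossings and the $\eta_c$, and $[d,\lambda]=\omega$.*

*Proof.* For a loop $\gamma$ with $t_r=t_0$, the Leibniz rule gives
$$[d,A_\gamma]=2t_0S_\gamma-\sum_k(t_{k-1}+t_k)\xi_k,\qquad [d,2S_\gamma\eta]=-2t_0S_\gamma.$$
So $[d,F]$ is the sum over the crossings of $-\omega h$, which is zero.

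Moving $\xi_1$ to the end of the loop adds $2S_\gamma\xi_1$ to $A_\gamma$. This is cancelled by the substitution of $\eta-\xi_1$ for $\eta$.

Finally, the left derivative of $A_\gamma+2S_\gamma\eta$ with respect to $\xi_k$ is
$$\lambda_k=\sum_{j>k}\xi_j-\sum_{j<k}\xi_j+2\eta,\qquad\text{and}\qquad [d,\lambda_k]=t_{k-1}+t_k.$$
The operator $\lambda$ is the difference of these expressions for the two passages through the crossing. ∎

Let $\psi:T_i\to T_i^{-1}$ be the identity on $B_i$ and zero on $R$. Let $\rho:T_i\to T_i^{-1}$ be the identity on $R$ and zero on $B_i$. Both maps are even, $\psi$ is a chain map, and
$$d\rho-\rho d=\psi h-h\psi,\qquad h\rho=\rho h=0,\qquad \rho\omega=0. \tag{3}$$
On $\widehat C$, Lemma 6 therefore gives
$$\psi F-F\psi=(\psi h-h\psi)\lambda=[d,\rho\lambda],\qquad \rho F=F\rho. \tag{4}$$

**Lemma 7.** *Let $\beta_+,\beta_-,\beta_0$ be words which agree except at one place, where they have $\sigma_i$, $\sigma_i^{-1}$ and no letter, respectively. There is an exact triangle*
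$$\widehat H(\beta_+)\to\widehat H(\beta_-)\to\widehat H(\beta_0)\otimes V\to\widehat H(\beta_+)$$
*whose maps preserve degree and commute with $F$. If the two strands at the crossing lie on one component, then $V=\mathbb Q$. Otherwise $V=\Lambda[a,b]\{-2\}$, with $a,b$ of degree 2, and $F$ acts on the third term as $F\otimes1+1\otimes ab$.*

*Proof.* The cones of $\Delta$, $m\Delta$ and $m$ form a distinguished triangle
$$T_i\xrightarrow{\ \psi\ }T_i^{-1}\xrightarrow{(1,m)}Z_i\xrightarrow{(\Delta,1)}T_i[1].$$
Insert this in the word and form $\widehat C$, treating $Z_i$ as a crossing when defining loops and $F$. The last two maps commute with $h$, and hence with $F$. (The shift $[1]$ changes the sign of all odd operators, and so leaves $F$ alone.) The first map commutes with $F$ up to homotopy, by (4).

It remains to identify the complex containing $Z_i$. It is a Koszul complex over $C(\beta_0)$ with one extra generator $h$. Let $t,t'$ be the variables in positions $i,i+1$ at the smoothed crossing, so that $[d,h]=t-t'$.

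Suppose that the two strands lie on one component, and base it at $t$. Its loop is $(h,\gamma,-h,\delta)$, where $\gamma$ and $\delta$ are loops of the smoothed link, based at $t'$ and $t$. Its contribution to $F$ is
$$A_\gamma+2S_\gamma(\eta-h)+A_\delta+2S_\delta\big(\eta-\tfrac12S_\gamma\big).$$
We have $[d,\eta-h]=t'$ and $[d,\eta-\frac12S_\gamma]=t$. So Lemma 5 identifies the complex, together with its operator, with $\widehat C(\beta_0)$.

Suppose instead that they lie on two components, and base these at $t$ and $t'$. The loops are $(h,\gamma)$ and $(-h,\delta)$, where $\gamma$ runs from $t'$ to $t$ and $\delta$ from $t$ to $t'$. Put
$$a=h-S_\delta,\qquad b=2\eta_1-2\eta_2+S_\gamma-S_\delta.$$
Then $[d,a]=[d,b]=0$. On expanding, the contribution of the two loops to $F$ is
$$A_\gamma+hS_\gamma+2(h+S_\gamma)\eta_1+A_\delta-hS_\delta+2(S_\delta-h)\eta_2\ =\ A_{\delta\gamma}+2S_{\delta\gamma}\eta_1+ab.$$
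Apply Lemma 5 with the generators $\eta_1,a,b$. ∎

**Proposition 8.**

(a) *For every word $\beta$, the space $\widehat H(\beta)$ is finite-dimensional, and $F^k:\widehat H^{-2k}(\beta)\to\widehat H^{2k}(\beta)$ is an isomorphism for all $k\ge0$.*

(b) *For every diagram $D$ of a link $L$, we have $N(L)\le c(D)-s(D)+|L|$.*

*Proof.* (a) Induct on the length of $\beta$. The stated property says that $F$ is the raising operator of a finite-dimensional $\mathfrak{sl}_2$-module whose weights are half the degrees. It therefore passes from $\widehat H(\beta_0)$ to $\widehat H(\beta_0)\otimes V$. By Lemma 7 and the five lemma, it holds for $\beta_+$ if and only if it holds for $\beta_-$. Some choice of signs of the letters makes the closure an unlink. For that word the homology is finite-dimensional and lies in degree 0, so the property holds.

(b) We run Morton's induction [Mo] on $c(D)$. Vogel's algorithm [Vo] braids a diagram without disturbing a chosen crossing, so Lemma 7 applies to every skein triple. Smoothing lowers $c(D)-s(D)$ by one. Either it raises $|L|$ by one and $V=\mathbb Q$, or it lowers $|L|$ by one and $V$ has degrees between $-2$ and $2$. In both cases, by induction, the third term of the triangle vanishes when $|j|>c(D)-s(D)+|L|$.

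So the truth of (b) is unaffected by crossing changes, and we may assume that $L$ is an unlink. Then $N(L)=0$. Also $s(D)\le c(D)+|L|$, since each smoothing adds at most one component. ∎

For a knot, part (b) is the right half of (1).

## §2. Proof of the main result

Let $L=L'\cup L''$. By conjugating, we can present $L$ as the closure of a word $\beta$ in which $L'$ occupies positions $1,\dots,i$ at the left end. We call such a word *sorted*, and we place all base edges at its left end.

The contraction
$$\theta=\partial/\partial e_i-\partial/\partial e_{i+1}$$
acts on $HH(M)$, naturally in the bimodule $M$. It therefore defines a chain map of $\widehat C(\beta)$ which preserves both degree and homological degree. It commutes with $F$ and with all maps induced by bimodule maps.

The following proposition contains Theorem 3.

**Proposition 9.** *Let $\beta$ be a sorted word for $L=L'\cup L''$, and put $2k=N(L')+N(L'')$. Then $N(L)\ge2k$. If equality holds, then $\theta$ is non-zero on $\widehat H^{2k}(\beta)$.*

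*Proof.* Let $\Xi$ be the sum of all the passages of $L'$. The two passages at a self-crossing cancel, so $\Xi$ is a signed sum of the maps $h$ at the crossings between $L'$ and $L''$. On $T_\beta$ we have
$$\Xi^2=0,\qquad [d,\Xi]=w,\qquad\text{where } w=\sum_{j\le i}(x_j-x_j').$$
On $\widehat C(\beta)$ we have $w=0$.

Let $y$ be a variable of degree $-2$ and homological degree 2. As in [GH], define
$$Y(\beta)=H\big(\widehat C(\beta)[y],\ d_y\big),\qquad d_y=d+y\,\Xi.$$
Both $F$ and $\theta$ commute with $\Xi$, so they act $\mathbb Q[y]$-linearly on $Y(\beta)$. Setting $y=0$ gives an exact triangle
$$Y(\beta)\xrightarrow{\ y\ }Y(\beta)\longrightarrow\widehat H(\beta)\longrightarrow Y(\beta), \tag{5}$$
which is compatible with both operators.

Let $\tilde\beta$ be obtained from $\beta$ by changing crossings between $L'$ and $L''$ so that $L'$ always passes over. We first show that $\theta F^k$ is non-zero for $\tilde\beta$, and then carry this back to $\beta$.

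*Step 1: $\theta F^k\ne0$ on $\widehat H(\tilde\beta)$.*

Since $\beta$ is sorted, $\tilde\beta$ is equal in the braid group to a word $\beta_\sqcup$ with no letter $\sigma_i^{\pm1}$, obtained by placing braids for $L'$ and $L''$ side by side. Choose a homotopy equivalence $f_0:T_{\beta_\sqcup}\to T_{\tilde\beta}$. It gives isomorphisms
$$\widehat H(\tilde\beta)\cong\widehat H(\beta_\sqcup)\cong\widehat H(L')\otimes\widehat H(L''),$$
the first of which commutes with $\theta$. In particular, $\widehat H^{2k}(\tilde\beta)\ne0$.

On every term of $T_{\beta_\sqcup}$ we have $w=0$. So multiplication $E$ by $e_1+\dots+e_i$ is defined on Hochschild homology, and gives a degree-preserving chain map of $\widehat C(\beta_\sqcup)$. Since $\theta E+E\theta=1$, the operator $\theta$ is non-zero on $\widehat H^{2k}(\beta_\sqcup)$, and hence on $\widehat H^{2k}(\tilde\beta)$. By Proposition 8(a), the latter space lies in the image of $F^k$.

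*Step 2: $\theta F^k\ne0$ on $Y(\tilde\beta)[y^{-1}]$.*

We construct bimodule maps $f_r:T_{\beta_\sqcup}\to T_{\tilde\beta}$, of homological degree $-2r$, such that
$$[d,f_{r+1}]=-\Xi f_r.$$
Put $f_{-1}=0$, and suppose that $f_0,\dots,f_r$ have been found. Then
$$[d,\Xi f_r]=wf_r+\Xi^2f_{r-1}=f_rw=0.$$
By invertibility, the complex of bimodule maps $T_{\beta_\sqcup}\to T_{\tilde\beta}$ has homology $\operatorname{Hom}(R,R)$, concentrated in homological degree 0. The cycle $\Xi f_r$ has odd homological degree, so it is a boundary, and $f_{r+1}$ exists. Only finitely many $f_r$ are non-zero, since the complexes are bounded.

The sum $f=\sum_r y^rf_r$ satisfies $d_yf=fd$. It commutes with the base edge variables, so this identity persists on $\widehat C$. Since $f_0$ is a homotopy equivalence, every class in $\widehat H(\tilde\beta)$ therefore lifts to $Y(\tilde\beta)$. By Step 1, $\theta F^k$ is non-zero on $Y(\tilde\beta)$. By (5), multiplication by $y$ is injective on $Y(\tilde\beta)$, so the operator stays non-zero when $y$ is inverted.

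*Step 3: $\theta F^k\ne0$ on $Y(\beta)$.*

Consider a crossing between $L'$ and $L''$, and let $\epsilon=\pm1$ be the coefficient of its map $h$ in $\Xi$. Put $\Psi=\psi+\epsilon y\rho$. This maps the complex in which the crossing is positive to the one in which it is negative. By (3),
$$d_y\Psi-\Psi d_y=\epsilon y\,(h\psi-\psi h+d\rho-\rho d)+y^2(h\rho-\rho h)=0.$$
The map $\Psi$ is the identity on the $B$-term of the crossing and $\epsilon y$ on the $R$-term. So it becomes an isomorphism when $y$ is inverted.

It commutes with $\theta$. Moreover, $\Xi$ commutes with $\rho$ and anticommutes with $\lambda$, so (4) gives
$$\Psi F-F\Psi=[d_y,\rho\lambda].$$
Composing such maps and their inverses, we obtain an isomorphism $Y(\beta)[y^{-1}]\cong Y(\tilde\beta)[y^{-1}]$ which commutes with $F$ and $\theta$. Now use Step 2.

*Step 4: counting degrees.*

Write $N=N(L)$ and $Y=Y(\beta)$. By (5), $Y/yY$ embeds in $\widehat H(\beta)$. The module $Y$ is bounded below in homological degree, which $y$ raises. By the graded Nakayama lemma, $Y$ is generated over $\mathbb Q[y]$ by homogeneous elements whose degrees lie in $[-N,N]$. Since $y$ lowers degree, $Y^j=0$ for $j>N$, and consequently $Y^N$ embeds in $\widehat H^N(\beta)$.

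By Step 3, some generator $u$ has $\theta F^ku\ne0$. Hence
$$-N+4k\ \le\ \deg(F^ku)\ \le\ N,$$
so $N\ge2k$. If $N=2k$, then $F^ku$ lies in $Y^N$. Its image in $\widehat H^N(\beta)$ is then a class on which $\theta$ is non-zero. ∎

To rule out equality, we show that a singular crossing makes $\theta$ divisible by a difference of edge variables.

**Lemma 10.** *For a bimodule $M$, there is an $R$-linear operator $\iota$ on $HH(B_i\otimes_RM)$, natural in $M$, such that $\theta=4(x_i-x_{i+1})\,\iota$.*

*Proof.* Put $\alpha=x_i-x_{i+1}$, $\alpha'=x_i'-x_{i+1}'$ and $e=e_i-e_{i+1}$. Then
$$B_i\otimes_RM=R\otimes_{R^i}M=M\oplus\alpha M.$$
Let $\mathcal K$ be the Koszul complex of $M$ on the generators $e_i+e_{i+1}$ and $e_j$, $j\ne i,i+1$. The complex computing $HH(B_i\otimes_RM)$ is $(\mathcal K\oplus\alpha\mathcal K)\otimes\Lambda[e]$, where $e$ has differential $\alpha-\alpha'$. Since $\alpha^2\in R^i$, it has a subcomplex
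$$\mathcal K'=\mathcal K\oplus e(\alpha+\alpha')\mathcal K.$$
The quotient is the cone of an isomorphism $e\mathcal K\to\alpha\mathcal K$. So $\mathcal K'$ also computes $HH(B_i\otimes_RM)$.

Define $\iota$ on $\mathcal K'$ by
$$\iota\big(u+e(\alpha+\alpha')u'\big)=u',\qquad u,u'\in\mathcal K.$$
This map anticommutes with the differential, commutes with the right action of $R$, and is natural in $M$. Now $\theta$ kills $\mathcal K$ and $\theta(e)=2$, so $\theta=2(\alpha+\alpha')\iota$ on $\mathcal K'$. On Hochschild homology, $\alpha=\alpha'$. ∎

*Proof of Theorem 2.* Let $L=K_1\cup K_2$. Present $L$ as the closure of a braid $\beta$, with $J$ and $J'$ the closures of $\sigma_j^{\pm1}\beta$ in some order. Positions $j$ and $j+1$ belong to different components of $L$. Say that position $j$ belongs to $K_1$, and that $K_1$ has $i$ strands.

Conjugate by a braid which carries these two strands, as a parallel pair, to positions $i,i+1$, and which puts the other strands of $K_1$ in positions $1,\dots,i-1$. This conjugates $\sigma_j$ to $\sigma_i$. So we may assume that $\beta$ is sorted and that $j=i$. After inserting a cancelling pair of letters, we may also assume that $\beta=\sigma_i^{\pm1}\tau$, where the closure of $\tau$ is $J'$. Take the base edges in positions $i$ and $i+1$ at the left end.

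The two terms of the first letter split $\widehat C(\beta)$ into a subcomplex and a quotient, both respected by $\theta$. Call them $C_B$ and $C_R$, according to the bimodule they contain.

By Lemma 10, $\theta$ acts on $C_B$ as the composite of a chain map with $x_i-x_{i+1}=[d,\eta_1-\eta_2]$. Hence $\theta=0$ on $H(C_B)$.

The complex $C_R$ is, up to a shift of degree by $\pm1$, the complex of the knot $J'$ with two base edges in place of one. Let $\gamma$ be the path in $J'$ from the first base edge to the second. Apply Lemma 5 with the generators $\eta_1$ and $\eta_1-\eta_2-S_\gamma$. The second has differential zero, so $H(C_R)$ is one of
$$\widehat H(J')\oplus\widehat H(J')\{-2\},\qquad\widehat H(J')\oplus\widehat H(J')\{2\}.$$

By Proposition 9 and the hypothesis,
$$N(L)\ge N(K_1)+N(K_2)>N(J').$$
So $H(C_R)$ vanishes in at least one of the two degrees $\pm N(L)$. In that degree $\widehat H(\beta)\cong H(C_B)$, and therefore $\theta=0$. By Proposition 8(a), a power of $F$ identifies the two extreme degrees, and it commutes with $\theta$. Thus $\theta=0$ on $\widehat H^{N(L)}(\beta)$.

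Equality in Proposition 9 is therefore impossible. Since all degrees are even,
$$N(L)\ge N(K_1)+N(K_2)+2.$$
Finally, $\widehat H(J')$ vanishes in degree $N(L)$. So Lemma 7, with $V=\mathbb Q$, gives $\widehat H^{N(L)}(J)\cong\widehat H^{N(L)}(L)\ne0$. This proves the first assertion. The second follows from (1). ∎

As explained in the introduction, this also proves Theorem 1.

## §3. The lower bound is attained by non-alternating knots

We now prove Theorem 4. The given 3-braid is a product of $a$ factors $\sigma_1\sigma_2$ and $b\ge1$ factors $\sigma_2$. It is positive, of length $\ell=2a+b$, so $2g(K)=\ell-2$ [Cr]. By Theorem 1, it is enough to draw each $W(K)$ with genus $\ell-1$.

Write $[ij\cdots]$ for the word $\sigma_i\sigma_j\cdots$ on six strands. Doubling the strands replaces $\sigma_1\sigma_2$ by
$$[2132]\,[4354]=[2345]\,[1234],$$
and replaces $\sigma_2$ by $[4354]$. Conjugate by $\pi=[2345]$. This has the effect of moving any tangle on strands $3,\dots,6$ to strands $2,\dots,5$. The two kinds of factor become
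$$X=[1234]\,[2345]=[1]\,[232]\,[434]\,[5]=[3]\,[123345]\,[3],\qquad U=[3]\,[24]\,[3].$$

In the closure of the resulting word in $X$ and $U$, the letter $\sigma_3$ occurs only in squares. So, away from these squares, one component occupies the first three positions and the other the last three. Orient the two components oppositely, and call the diagram $D_0$.

It has $4\ell$ crossings, of which $2\ell$ are letters $\sigma_3$. Those are smoothed horizontally, and all the others vertically. There is one Seifert circle for each of the positions $1,2,5,6$, and one between each two cyclically consecutive letters $\sigma_3$. Thus
$$c(D_0)-s(D_0)=4\ell-(2\ell+4)=2\ell-4.$$

To obtain $W(K)$, insert the full twists and the clasp in one of the blocks $[4354]$ before conjugating. The result is $D_0$ with the same insertion made in one block $U$. That block is an ordinary doubled crossing, and its central square is a Seifert circle.

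As in [BJ, §1], put the full twists inside this square. Each half-twist then adds one crossing and one Seifert circle. The clasp adds two crossings and one Seifert circle. We obtain a diagram $D$ of $W(K)$ with
$$c(D)-s(D)+1=2\ell-2.$$
Its genus is $\ell-1=2g(K)+1$, as required.

Since $(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2^2)^2$, every torus knot $T_{3,r}$ with $r\ge4$ belongs to this family. It has genus $r-1$, and crossing number $2r$ by [Mu]. ∎

These knots are prime, so Tripp's equality does not extend to all prime knots.

## §4. Further considerations

Suppose that $K$ has a homogeneous diagram $D$, for example a positive one. Seifert's algorithm applied to $D$ gives a surface of minimal genus [Cr], so Theorem 1 yields
$$c(D)-s(D)+2\ \le\ g_c(W(K))\ \le\ c(K).$$
In particular, for closed homogeneous $n$-braids, Tripp's equality holds with an error of at most $n-2$, whatever the length of the braid.

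A non-trivial knot $J$ has $c(J)\ge2g_c(J)+1$. Hence $c(W(K))\ge4g(K)+3$ for every non-trivial $K$. If $K$ is a closed homogeneous braid, we can remove nugatory crossings until every generator occurs at least twice, and then $4g(K)\ge c(K)$. So $c(W(K))>c(K)$ for all such companions. This is a case of the conjecture that a satellite has at least as many crossings as its companion, for which Lackenby [La] proved the general bound with a factor of $10^{-13}$.

Theorem 2 applies to other satellites too. Iterating (2) shows that every $k$-fold iterated double of a non-trivial knot $K$ has canonical genus at least $2^k(g(K)+1)-1$.

For the Mazur pattern $Q$, changing a crossing of the clasp gives the core of the solid torus. Smoothing that crossing gives a reversed core together with a curve of winding number two. Theorem 2 and Schubert's genus inequality therefore give
$$g_c(Q(K))\ge3g(K)+1$$
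for non-trivial $K$. The Whitehead and Mazur patterns have winding numbers 0 and 1, while the coefficients we obtain are their wrapping numbers, 2 and 3. This suggests the following.

**Question.** If a pattern $Q$ has wrapping number $w$, is $g_c(Q(K))\ge w\,g(K)$ for every knot $K$?

Our results do not determine $g_c(W(K))$ in general. Nor do they decide whether it can depend on the twisting or on the clasp, as asked in [BJ, §4]. Carmi's theorem and Theorem 4 show that both ends of the interval in Theorem 1 occur for prime companions, and it would be interesting to characterize the knots at each end.
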